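\documentclass[a4paper]{amsart}
\usepackage{mathrsfs,amssymb}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{Defn}[equation]{Definition}
\theoremstyle{plain}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{THEOREM}{Theorem}
\renewcommand{\theTHEOREM}{\Alph{THEOREM}}
\renewcommand{\labelenumi}{(\alph{enumi})}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ZC}{\mathcal Z}
\newcommand{\bu}{\mathbf u}
\newcommand{\B}{\mathscr B}
\newcommand{\W}{\mathscr W}
\newcommand{\g}{\mathfrak g}
\newcommand{\p}{\mathfrak p}
\newcommand{\nil}{\mathfrak n}
\newcommand{\half}{\tfrac12}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}

\title[The basis theorem for cyclotomic Nazarov--Wenzl algebras]
{A short proof of the basis theorem for cyclotomic Nazarov--Wenzl algebras}
\author{Claude}
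\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ariki, Mathas and Rui proved that a cyclotomic Nazarov--Wenzl algebra with
$\bu$--admissible parameters is free of rank $r^n(2n-1)!!$. We give a short
proof of this theorem, valid over every commutative ring. We let the algebra
act on the tensor product of a parabolic Verma module with tensor space, take
the matrix coefficient at the highest weight vector, and keep only its terms of
top degree in the highest weight. This turns the polynomial generators into
diagonal matrices, and linear independence follows by polynomial interpolation.
\end{abstract}

\maketitle

\section{Introduction}

Brauer~\cite{Br} used diagrams to describe the operators on $V^{\otimes n}$
which commute with the orthogonal group of $V$. There are $(2n-1)!!$ diagrams,
and when $\dim V$ is large the corresponding operators are linearly
independent, because each has a matrix entry at which all the others vanish.
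Nazarov~\cite{Naz} enlarged the Brauer algebra by commuting generators
$X_1,\dots,X_n$, modelled on its Jucys--Murphy elements. His \textsf{affine
Wenzl algebra} depends on a sequence of parameters
$\Omega=(\omega_k)_{k\ge0}$. By imposing the further relation
$(X_1-u_1)\cdots(X_1-u_r)=0$, Ariki, Mathas and Rui~\cite{AMR} obtained the
\textsf{cyclotomic Nazarov--Wenzl algebras} $\W_{r,n}(\bu,\Omega)$.

The natural candidate for a basis of $\W_{r,n}(\bu,\Omega)$ consists of the
Brauer diagrams in which every edge carries an exponent between $0$ and $r-1$.
These are the $r$--regular monomials of Definition~\ref{regular}. They always
span, but they can be independent only if $\Omega$ is suitably related
to~$\bu$ (Definition~\ref{admissible}). The purpose of this paper is to give a
short proof of Theorem~A of~\cite{AMR}, in the strong form
\cite[Theorem~5.5]{AMR}.

\begin{THEOREM}\label{main}
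Let $R$ be a commutative ring, let $\bu\in R^r$ and let $\Omega$ be
$\bu$--admissible. Then the $r$--regular monomials form an $R$--basis of
$\W_{r,n}(\bu,\Omega)$. In particular, this algebra is free of rank
$r^n(2n-1)!!$.
\end{THEOREM}

In \cite{AMR} it is assumed that $2$ is invertible in $R$.
Goodman~\cite{G:remarks} showed that this assumption can be dropped, and we
will not need it. The cellular basis and the classification of the simple
modules in \cite{AMR} are built on Theorem~\ref{main} by separate arguments,
which we do not revisit.

Our proof reduces Theorem~\ref{main} to a coloured version of the argument for
Brauer's operators. Split a basis of $V$ into $r$ large blocks, let $H$ be a
diagonal element of $\mathfrak{so}(V)$ with a different eigenvalue on each
block, and let $M$ be the parabolic Verma module whose highest weight
corresponds to $H$. A cyclotomic Nazarov--Wenzl algebra acts on
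$M\otimes V^{\otimes n}$. If we take the matrix coefficient at the highest
weight vector of $M$ then, to top degree in the eigenvalues of $H$,
\[
  X_j\quad\text{becomes}\quad
  1^{\otimes(j-1)}\otimes H\otimes1^{\otimes(n-j)}.
\]
The matrix entries now separate the diagrams, and the $r$ eigenvalues of $H$
separate the exponents. We never have to calculate the scalars $\omega_k$ on
this module, since linear independence forces them to be $\bu$--admissible.
Finally, the eigenvalues of $H$ and the sizes of the blocks together provide
$r$ free parameters, which is enough to reach the generic algebra.

The proof in \cite{AMR}, which \cite{G:remarks} also relies on, goes through
the irreducible representations of the generic algebra. It constructs
seminormal matrices indexed by updown tableaux, verifies the relations case by
case, makes a coherent choice of real square roots, proves irreducibility and
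sums the squares of the dimensions. None of these steps has a counterpart here,
and we do not use Nazarov's basis theorem for the affine algebra. We quote only
the classical presentation of the Brauer algebra, its action on tensor space,
the invariance of the Casimir tensor and the Poincar\'e--Birkhoff--Witt (PBW)
theorem.

Several of our ingredients are known, and we include their proofs for
completeness. The spanning argument in section~2 is the usual filtration
argument of \cite{Naz,AMR}. The lemma in section~3 is a special case of a
theorem of Goodman~\cite{G:adm}; see also Savage and Webster~\cite{SW}. The
action of the affine algebra in section~4 goes back to Nazarov's work and is
developed in \cite{DRV,ES}. The closest earlier work is that of Ehrig and
Stroppel~\cite{ES}, for $r=2$, and of Rui and Song~\cite{RS}, for all $r$. They
realize cyclotomic quotients on parabolic Verma modules, and \cite{RS} extends
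Theorem~\ref{main} to the cyclotomic Brauer category. Basis theorems for
oriented and walled analogues are proved Lie theoretically in \cite{BCNR,Sar},
and the strategy of working at a Zariski dense set of parameters is used in
\cite{BCNR}. Rewriting methods have recently been applied to the affine Brauer
category~\cite{BS}.

What we add is the independence argument of section~5. The arguments with
parabolic Verma modules that we know of detect powers of the $X_j$ in the
higher PBW layers of $M$, and so have to keep track of products of root
vectors. We discard all of those layers and use the degree in the highest
weight instead. The underlying principle, that a Lie algebra acts by scalars
to leading order when the highest weight is large, is the familiar classical
limit (see, for example,~\cite{Sim}). We have not seen it applied to
Theorem~\ref{main}.

\section{Cyclotomic Nazarov--Wenzl algebras}

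In this section we fix our notation and show that the $r$--regular monomials
span. Let $r$ and $n$ be positive integers, let $R$ be a commutative ring, and
let $\bu=(u_1,\dots,u_r)$ and $\Omega=(\omega_k)_{k\ge0}$ have entries in $R$.

\begin{Defn}[\cite{Naz,AMR}]\label{relations}
The algebra $\W_{r,n}(\bu,\Omega)$ is the unital associative $R$--algebra
generated by $S_i,E_i$ $(1\le i<n)$ and $X_j$ $(1\le j\le n)$, subject to the
following relations, for all indices for which they make sense.
\begin{enumerate}
\item (Brauer relations) With $|i-l|>1$,
\begin{gather*}
S_i^2=1,\qquad E_i^2=\omega_0E_i,\qquad S_iE_i=E_i=E_iS_i,\\
S_iS_l=S_lS_i,\qquad S_iE_l=E_lS_i,\qquad E_iE_l=E_lE_i,\\
S_iS_{i+1}S_i=S_{i+1}S_iS_{i+1},\qquad E_iE_{i+1}E_i=E_i,\qquad
E_{i+1}E_iE_{i+1}=E_{i+1},\\
S_iE_{i+1}E_i=S_{i+1}E_i,\qquad E_{i+1}E_iS_{i+1}=E_{i+1}S_i.
\end{gather*}
\item (Commutation relations) The $X_j$ commute with each other, and $X_j$
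commutes with $S_i$ and $E_i$ if $j\ne i,i+1$.
\item (Skein relations) $S_iX_i-X_{i+1}S_i=E_i-1=X_iS_i-S_iX_{i+1}$.
\item (Anti--symmetry relations) $E_i(X_i+X_{i+1})=0=(X_i+X_{i+1})E_i$.
\item (Unwrapping relations) $E_1X_1^kE_1=\omega_kE_1$, for $k>0$.
\item (Cyclotomic relation) $(X_1-u_1)\cdots(X_1-u_r)=0$.
\end{enumerate}
\end{Defn}

If $n=1$ then this algebra is $R[X_1]/\langle\prod_i(X_1-u_i)\rangle$ and
Theorem~\ref{main} is clear. From now on we assume that $n\ge2$.

Define polynomials $q_k(\bu)$ by
$\prod_{i=1}^r\frac{y+u_i}{y-u_i}=\sum_{k\ge0}q_k(\bu)y^{-k}$. Since
$\frac{y+u}{y-u}=1+2\sum_{k>0}u^ky^{-k}$, we have $q_0=1$, and $q_k$ has even
coefficients for $k>0$. Hence $q_{k+1}-\half(-1)^rq_k+\half\delta_{k0}$ is a
polynomial with integer coefficients, and it can be evaluated in any $R$.

\begin{Defn}[\cite{AMR}]\label{admissible}
The sequence $\Omega$ is \textsf{$\bu$--admissible} if $\omega_k$ is the value
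at $\bu$ of $q_{k+1}-\half(-1)^rq_k+\half\delta_{k0}$, for all $k\ge0$.
\end{Defn}

When $2$ is invertible this condition says that
\begin{equation}\label{series}
y-\half+\sum_{k\ge0}\omega_ky^{-k}
   =\big(y-\half(-1)^r\big)\prod_{i=1}^r\frac{y+u_i}{y-u_i}.
\end{equation}

A \textsf{Brauer diagram} is a partition into $n$ pairs, called edges, of a top
row of vertices $1,\dots,n$ and a bottom row $\bar1,\dots,\bar n$. An edge is
\textsf{horizontal} if it lies in one row, and otherwise it is a
\textsf{through} edge. The Brauer algebra $\B_n(\omega_0)$ has the diagrams as
a basis. The product of $\gamma$ and $\gamma'$ is found by placing $\gamma$
above $\gamma'$ and replacing each closed loop by the factor $\omega_0$. It is
classical (see \cite{MW}) that $\B_n(\omega_0)$ is presented by the
relations~(a). Here $S_i$ is the diagram with edges $\{i,\overline{i+1}\}$ and
$\{i+1,\bar i\}$, and $E_i$ is the diagram with edges $\{i,i+1\}$ and
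$\{\bar i,\overline{i+1}\}$, all other edges being of the form $\{j,\bar j\}$.
So there is a homomorphism $\B_n(\omega_0)\to\W_{r,n}(\bu,\Omega)$, and we
write $B_\gamma$ for the image of the diagram $\gamma$.

A \textsf{monomial} is a product
\[
X^\alpha B_\gamma X^\beta
 =X_1^{\alpha_1}\cdots X_n^{\alpha_n}B_\gamma X_1^{\beta_1}\cdots X_n^{\beta_n}.
\]
We attach the exponent $\alpha_j$ to the vertex $j$ and the exponent $\beta_j$
to the vertex $\bar j$. We also \textsf{mark} one vertex on each edge of
$\gamma$: the top vertex of a through edge, the right vertex of a horizontal
edge in the top row, and the left vertex of a horizontal edge in the bottom
row.

\begin{Defn}[\cite{AMR}]\label{regular}
A monomial is \textsf{$r$--regular} if its exponents are less than $r$ at the
marked vertices and are zero at the unmarked vertices.
\end{Defn}

Thus an $r$--regular monomial is specified by a diagram together with an
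element of $\{0,\dots,r-1\}$ for each edge, and there are $r^n(2n-1)!!$ of
them.

\begin{Prop}\label{spanning}
For any $\bu$ and $\Omega$, the $r$--regular monomials span
$\W=\W_{r,n}(\bu,\Omega)$.
\end{Prop}

\begin{proof}
Filter $\W$ by giving the $X_j$ degree $1$ and the $S_i$ and $E_i$ degree $0$.
By induction on degree, it is enough to prove the statement in $\gr\W$, where
we now work. Relations (a), (b) and (d) still hold. By (b) and (c), conjugation
by $S_i$ interchanges $X_i$ and $X_{i+1}$ and fixes the other $X_j$. So, by (e)
and~(f), we have $E_1X_1^kE_1=0$ for $k>0$ and $X_j^r=0$ for all $j$.

We can slide a factor $X_j$ along any edge of $\gamma$. More precisely,
\[
X_jB_\gamma=B_\gamma X_l,\qquad X_jB_\gamma=-X_lB_\gamma,\qquad
B_\gamma X_j=-B_\gamma X_l
\]
if, respectively, $\{j,\bar l\}$, $\{j,l\}$ or $\{\bar j,\bar l\}$ is an edge
of $\gamma$. For $B_\gamma=E_1E_3\cdots E_{2f-1}$, with $0\le f\le n/2$, this
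follows from (b) and (d). Every diagram is obtained from one of these by
multiplying on both sides by permutations, and these permute the $X_j$ as they
permute the vertices. Sliding all exponents to the marked vertices, we see that
each monomial is either zero or, up to sign, an $r$--regular monomial.

It remains to show that the span $A$ of all monomials is a left ideal, since
$1\in A$. Clearly $X_jA\subseteq A$ and $S_iA\subseteq A$. Each $E_i$ is
conjugate to $E_1$ by a permutation, so we need only consider $E_1$. By (b) and
(d) it suffices to show that $E_1X_1^kB_\gamma\in A$, and this is clear if
$k=0$. Let $k>0$. If $\{1,2\}$ is an edge of $\gamma$ then
$B_\gamma=E_1B_{\gamma'}$ for some diagram $\gamma'$, so
$E_1X_1^kB_\gamma=0$. Otherwise, sliding $X_1^k$ along its edge gives either
$E_1B_\gamma X_l^k$, or $\pm X_l^kE_1B_\gamma$ with $l>2$. Both lie in $A$.
\end{proof}

\section{Linear independence and admissibility}

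In this section we show that linear independence determines $\Omega$. The
equations (\ref{system}) below come from the proof of
\cite[Proposition~3.2]{AMR}, and are also used in~\cite{G:adm}. We read them as
locating the zeros of a rational function, so there is no need to solve them.

\begin{Lemma}\label{forced}
Suppose that $R$ is a field of characteristic zero, that $u_1,\dots,u_r$ are
distinct, and that $u_i+u_j\ne0$ for all $i$ and $j$. If the $r$--regular
monomials in $\W_{r,n}(\bu,\Omega)$ are linearly independent then $\Omega$ is
$\bu$--admissible.
\end{Lemma}

\begin{proof}
Write $S=S_1$ and $E=E_1$, and let
$p_i=\prod_{l\ne i}\frac{X_1-u_l}{u_i-u_l}$. These are orthogonal idempotents
with $\sum_ip_i=1$ and $X_1p_i=u_ip_i$. By the anti--symmetry relations,
$p_iE$ is a non--trivial linear combination of the $r$--regular monomials
$E,X_2E,\dots,X_2^{r-1}E$, so $p_iE\ne0$. By the unwrapping relations,
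$Ep_iE=\theta_iE$ for some $\theta_i\in R$, and
$\omega_k=\sum_i\theta_iu_i^k$ for all $k\ge0$.

Multiply $X_1S-SX_2=E-1$ by $p_j$ on the left and by $p_iE$ on the right. As
$X_2p_iE=-u_ip_iE$, we obtain
\[
(u_i+u_j)\,p_jSp_iE=(\theta_i-\delta_{ij})\,p_jE.
\]
Divide by $u_i+u_j$ and sum over $i$. Since $p_jSE=p_jE\ne0$, this gives
\begin{equation}\label{system}
\sum_{i=1}^r\frac{\theta_i}{u_i+u_j}=1+\frac1{2u_j},
\qquad\text{for }1\le j\le r.
\end{equation}
The left side of (\ref{series}) is the expansion of
$G(y)=y-\half+\sum_i\frac{\theta_iy}{y-u_i}$. We have $G(0)=-\half$, and
(\ref{system}) says that $G(-u_j)=0$ for all $j$. The right side of
(\ref{series}) takes the same values at these $r+1$ distinct points. After
multiplication by $\prod_i(y-u_i)$ both sides become monic polynomials of
degree $r+1$, so they are equal.
\end{proof}

\section{The tensor space representations of $\W_{r,n}(\bu,\Omega)$}

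In this section we construct one representation for each choice of block
sizes. Put $i^*=r+1-i$ and $s=\lfloor r/2\rfloor$. Fix integers
$d_1,\dots,d_r\ge2n$ with $d_{i^*}=d_i$, and let $N=d_1+\dots+d_r$. We work
over the field $K=\Q(h_1,\dots,h_s)$, where $h_1,\dots,h_s$ are indeterminates.
Define $h_{s+1},\dots,h_r$ by the rule $h_{i^*}=-h_i$, so that $h_i=0$ if
$i=i^*$. Then $h_1,\dots,h_r$ are distinct. Set
\begin{equation}\label{u}
u_i=h_i+\frac{N-1}2-(d_1+\dots+d_{i-1})+\varepsilon_i,
\end{equation}
where $\varepsilon_i=1$ if $i>i^*$ and $\varepsilon_i=0$ otherwise. As
$d_1+\dots+d_{i^*-1}=d_{i+1}+\dots+d_r$,
\begin{equation}\label{d}
u_i+u_{i^*}=d_i-\delta_{ii^*}.
\end{equation}

Cut $\{1,\dots,N\}$ into consecutive blocks of sizes $d_1,\dots,d_r$ and write
$c(a)=i$ if $a$ is in the $i$th block. Put $a'=N+1-a$, so that $c(a')=c(a)^*$.
Let $V$ have basis $v_1,\dots,v_N$ and symmetric bilinear form
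$(v_a,v_b)=\delta_{a'b}$. The Lie algebra $\g=\mathfrak{so}(V)$ is spanned by
the matrices $F_{ab}=e_{ab}-e_{b'a'}$, where the $e_{ab}$ are the matrix units.
We have $\g=\nil\oplus\p$, where the subalgebras $\nil$ and $\p$ are spanned by
the $F_{ab}$ with $c(a)>c(b)$ and with $c(a)\le c(b)$, respectively.

Define $H\in\g$ by $Hv_a=h_{c(a)}v_a$, and let $\chi(x)=\half\tr(Hx)$ for
$x\in\g$. Thus $\chi(F_{ab})=\delta_{ab}h_{c(a)}$. The matrices in $\p$ are
block upper triangular, and $\chi$ is a linear combination of the traces of the
diagonal blocks, so $\chi$ is a character of $\p$. Let
\[
M=U(\g)\otimes_{U(\p)}Km,\qquad\text{where }xm=\chi(x)m\text{ for }x\in\p.
\]
By the PBW theorem, $M=Km\oplus\nil M$ and $Km$ is the highest weight space
of~$M$. Since $m$ generates $M$, it follows that $\End_\g(M)=K$.

Next we recall Brauer's action~\cite{Br} of $\B_n(N)$ on $V^{\otimes n}$. Label
the top vertices by $a_1,\dots,a_n$ and the bottom vertices by $b_1,\dots,b_n$,
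with labels in $\{1,\dots,N\}$. The labelling is \textsf{compatible} with a
diagram $\gamma$ if the two labels on each through edge are equal and the two
labels on each horizontal edge are of the form $a,a'$. The coefficient of
$v_{a_1}\otimes\dots\otimes v_{a_n}$ in
$B_\gamma(v_{b_1}\otimes\dots\otimes v_{b_n})$ is $1$ if the labelling is
compatible with $\gamma$, and $0$ otherwise. So $S_i$ interchanges the factors
$i$ and $i+1$, and $E_i$ acts on these factors as $\iota\circ\eta$, where
$\eta\colon V\otimes V\to K$ is the form and
$\iota(1)=\sum_av_a\otimes v_{a'}$. All of these maps are $\g$--homomorphisms.

Finally, let $C=\half\sum_{a,b}F_{ab}\otimes F_{ba}$ be the Casimir tensor,
which is $\g$--invariant. Number the factors of $M\otimes V^{\otimes n}$ from
$0$ to $n$, and let $C_{lj}$ be $C$ acting on the factors $l$ and $j$. Since
$F_{b'a'}=-F_{ab}$, for any $\g$--module $L$ we have
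\begin{equation}\label{casimir}
C=\sum_{a,b}F_{ab}\otimes e_{ba}\qquad\text{on }L\otimes V.
\end{equation}
Taking $L=V$ shows that $C_{i,i+1}=S_i-E_i$, for $1\le i<n$.

\begin{Prop}\label{action}
Let $\bu$ be given by \textup{(\ref{u})}. There is a sequence $\Omega$ in $K$
such that $\W_{r,n}(\bu,\Omega)$ acts on $M\otimes V^{\otimes n}$, with $S_i$
and $E_i$ acting as above and
\[
X_j=\frac{N-1}2+\sum_{l=0}^{j-1}C_{lj}.
\]
\end{Prop}

\begin{proof}
We check the relations of Definition~\ref{relations} in order. Relations (a)
hold with $\omega_0=N$.

(b) Up to an additive constant, $X_j$ is $C$ acting on $L\otimes V$, where
$L=M\otimes V^{\otimes(j-1)}$. So $X_j$ is a $\g$--endomorphism, and it
commutes with $\End_\g(L)$. In particular, it commutes with $X_l$ for $l<j$,
and with $S_i$ and $E_i$ for $i+1<j$. If $i>j$ then $S_i$ and $E_i$ act on
different factors from $X_j$.

(c) We have $X_{i+1}=S_iX_iS_i+S_i-E_i$. Multiply by $S_i$ on either side.

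(d) We have
$X_i+X_{i+1}=(N-1+S_i-E_i)+\sum_{l<i}(C_{li}+C_{l,i+1})$. Multiplication by
$E_i$ on either side kills the first bracket, by (a). It also kills each
$C_{li}+C_{l,i+1}$, because $E_i$ factors through the trivial $\g$--module in
the factors $i$ and $i+1$.

(e) The map $(1\otimes\eta)X_1^k(1\otimes\iota)$ lies in $\End_\g(M)=K$. Define
$\omega_k$ to be this scalar. Then $E_1X_1^kE_1=\omega_kE_1$.

(f) For $0\le i\le r$ let $M_i$ be the $\g$--submodule of $M\otimes V$
generated by the vectors $m\otimes v_a$ with $c(a)\le i$. Then $M_0=0$. Also
$M_r=M\otimes V$, because $\{w\in M\mid w\otimes V\subseteq M_r\}$ is a
submodule containing $m$. If $c(a)=i$ then, by (\ref{casimir}),
\begin{align*}
C(m\otimes v_a)
 &=h_i\,m\otimes v_a+\sum_{c(b)<i}F_{ab}m\otimes v_b\\
 &\equiv h_i\,m\otimes v_a-\sum_{c(b)<i}m\otimes F_{ab}v_b\pmod{M_{i-1}}.
\end{align*}
Now $F_{ab}v_b=(1-\delta_{a'b})v_a$, and there are
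$d_1+\dots+d_{i-1}-\varepsilon_i$ indices $b\ne a'$ with $c(b)<i$. Hence
$(X_1-u_i)(m\otimes v_a)\in M_{i-1}$ by (\ref{u}). As $X_1$ is a
$\g$--endomorphism, induction on $i$ gives $(X_1-u_i)M_i\subseteq M_{i-1}$.
Therefore $\prod_i(X_1-u_i)=0$.
\end{proof}

\section{Highest weight coefficients and Theorem~A}

In this section we show that the $r$--regular monomials act independently on
$M\otimes V^{\otimes n}$, and we deduce Theorem~\ref{main}. We keep the
notation of section~4. Let $\pi\colon M\to K$ be the linear map with $\pi(m)=1$
and $\pi(\nil M)=0$. For an operator $T$ on $M\otimes V^{\otimes n}$, define an
operator $\langle T\rangle$ on $V^{\otimes n}$ by
\[
\langle T\rangle v=(\pi\otimes1)\,T(m\otimes v).
\]
Let $H_j$ be $H$ acting on the $j$th factor of $V^{\otimes n}$, and put
$H^\alpha=H_1^{\alpha_1}\cdots H_n^{\alpha_n}$ and
$|\alpha|=\alpha_1+\dots+\alpha_n$. By degree we now mean total degree in
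$\Q[h_1,\dots,h_s]$.

\begin{Lemma}\label{leading}
The matrix entries of
$\langle X^\alpha B_\gamma X^\beta\rangle-H^\alpha B_\gamma H^\beta$ are
polynomials of degree less than $|\alpha|+|\beta|$.
\end{Lemma}

\begin{proof}
We claim that if each of $x_1,\dots,x_k$ is one of the $F_{ab}$ then
\[
\pi(x_1\cdots x_km)-\chi(x_1)\cdots\chi(x_k)
\]
is a polynomial of degree less than $k$. For $k=0$ it is zero. A commutator of
two of the $F_{ab}$ is a rational linear combination of the $F_{ab}$. So, by
induction on~$k$, reordering the factors changes this expression only by a
polynomial of degree less than $k$. If some factor lies in $\nil$, move it to
the far left; then both terms vanish. Otherwise every factor lies in $\p$, and
the two terms are equal. This proves the claim.

By (\ref{casimir}), $X_j=\sum_{a,b}F_{ab}\otimes e_{ba}^{(j)}+1\otimes A_j$,
where $e_{ba}^{(j)}$ is $e_{ba}$ acting on the $j$th factor of $V^{\otimes n}$
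and $A_j$ is a rational matrix. Substitute this into
$X^\alpha B_\gamma X^\beta$, expand, and apply the claim. The terms involving
some $A_j$ have degree less than $|\alpha|+|\beta|$. In the other terms we may
replace each $F_{ab}$ by $\chi(F_{ab})$, up to an error of degree less than
$|\alpha|+|\beta|$. Since $\sum_{a,b}\chi(F_{ab})e_{ba}^{(j)}=H_j$, the Lemma
follows.
\end{proof}

\begin{Prop}\label{independent}
The $r$--regular monomials act on $M\otimes V^{\otimes n}$ as linearly
independent operators.
\end{Prop}

\begin{proof}
Suppose that there is a non--trivial relation
$\sum t_{\alpha\gamma\beta}X^\alpha B_\gamma X^\beta=0$ between these
operators. Clearing denominators, we may assume that the coefficients are
polynomials. Apply $\langle\,\cdot\,\rangle$ and take the homogeneous part of
degree $\max(\deg t_{\alpha\gamma\beta}+|\alpha|+|\beta|)$. By
Lemma~\ref{leading}, we obtain a non--trivial relation
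\begin{equation}\label{limit}
\sum t'_{\alpha\gamma\beta}\,H^\alpha B_\gamma H^\beta=0
\end{equation}
on $V^{\otimes n}$, again indexed by the $r$--regular monomials.

Fix a diagram $\gamma$ which occurs in (\ref{limit}) with a non--zero
coefficient, and number its edges from $1$ to $n$. Let
\[
P(y_1,\dots,y_n)=\sum_{\alpha,\beta}t'_{\alpha\gamma\beta}\,
   y_1^{k_1}\cdots y_n^{k_n},
\]
where $k_l$ is the exponent at the marked vertex of the $l$th edge. This is a
non--zero polynomial over $K$ whose degree in each $y_l$ is less than $r$.

Let $i_1,\dots,i_n\in\{1,\dots,r\}$. Every block has at least $2n$ elements, so
we can choose $a_1,\dots,a_n$ such that $c(a_l)=i_l$ and the sets
$\{a_l,a_l'\}$ are pairwise disjoint. Put $a_l$ on the marked vertex of the
$l$th edge and extend this to a labelling compatible with $\gamma$. By
disjointness, no other diagram is compatible with this labelling. So the
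corresponding matrix entry of (\ref{limit}) reads
\[
P(h_{i_1},\dots,h_{i_n})=0.
\]
Thus $P$ vanishes on $\{h_1,\dots,h_r\}^n$. As $h_1,\dots,h_r$ are distinct,
$P=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\ZC=\Z[\dot u_1,\dots,\dot u_r]$ be a polynomial ring, and let $\W_\ZC$ be
the cyclotomic Nazarov--Wenzl algebra over $\ZC$ with parameters $\dot\bu$ and
the $\dot\bu$--admissible sequence. The algebra in the Theorem is
$R\otimes_\ZC\W_\ZC$, because the two have the same presentation. So, by
Proposition~\ref{spanning}, it is enough to show that the $r$--regular
monomials are linearly independent in $\W_\ZC$.

Suppose that $\sum_\mu Q_\mu\,\mu=0$ in $\W_\ZC$, where $\mu$ runs over the
$r$--regular monomials and $Q_\mu\in\ZC$. Choose any integers
$d_1,\dots,d_{r-s}\ge2n$, put $d_{i^*}=d_i$, and let $\bu$ and $\Omega$ be as
in Proposition~\ref{action}. By Proposition~\ref{independent}, the $r$--regular
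monomials are linearly independent in the $K$--algebra $\W_{r,n}(\bu,\Omega)$.
By (\ref{u}), the elements $u_i-u_j$ for $j\ne i$, and $u_i+u_j$ for
$j\ne i^*$, are non--constant polynomials, and $u_i+u_{i^*}\ne0$ by (\ref{d}).
Hence $\Omega$ is $\bu$--admissible, by Lemma~\ref{forced}. The substitution
$\dot u_i\mapsto u_i$ therefore gives a ring homomorphism
$\W_\ZC\to\W_{r,n}(\bu,\Omega)$, and so $Q_\mu(\bu)=0$ for all $\mu$.

Now regard (\ref{u}) as an affine change of variables over $\Q$, from
$(u_1,\dots,u_r)$ to $(h_1,\dots,h_s,d_1,\dots,d_{r-s})$. It is invertible,
since (\ref{d}) recovers the $d_i$ and then (\ref{u}) recovers the $h_i$. We
have shown that $Q_\mu$, written in the new variables, vanishes whenever
integers at least $2n$ are substituted for $d_1,\dots,d_{r-s}$. Hence
$Q_\mu=0$ for all $\mu$, as required.
\end{proof}

\end{document}
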